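\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Fast switching limit of a chemotaxis model]{Fast switching limit of a chemotaxis model with two phenotypes: maximal time interval and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to a chemotaxis system with a chemotactic and a secreting phenotype are shown to converge, as the switching rate $\gamma$ tends to infinity, on the whole existence interval of the limiting parabolic-parabolic Keller-Segel solution. This holds in every space dimension, for every mass, and whether or not the secreting cells diffuse. The error is of order $1/\gamma$ away from the initial time, and neither the interval nor the rate can be improved. The estimate is uniform for large times if the limit is attracted by a linearly stable steady state, whereas each linearly unstable steady state provides initial data for which the approximation breaks down at a time of order $\ln\gamma$. In the plane the latter may happen for subcritical masses, although solutions are then bounded uniformly in time and for large $\gamma$.
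\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour as $\gamma\to\infty$ of the solutions to
\begin{subequations}\label{PS}
\begin{align}
\partial_t u_\gamma &= \dv(\nabla u_\gamma-u_\gamma\nabla w_\gamma)+\gamma(\theta v_\gamma-u_\gamma) &&\text{in }(0,\infty)\times\Omega,\label{PS1}\\
\partial_t v_\gamma &= \delta\Delta v_\gamma+\gamma(u_\gamma-\theta v_\gamma) &&\text{in }(0,\infty)\times\Omega,\label{PS2}\\
\partial_t w_\gamma &= D\Delta w_\gamma-\alpha w_\gamma+v_\gamma &&\text{in }(0,\infty)\times\Omega,\label{PS3}\\
0&=\nabla u_\gamma\cdot\mathbf n=\delta\nabla v_\gamma\cdot\mathbf n=\nabla w_\gamma\cdot\mathbf n &&\text{on }(0,\infty)\times\partial\Omega,\\
(u_\gamma,v_\gamma,w_\gamma)(0)&=(u_0,v_0,w_0)&&\text{in }\Omega,
\end{align}
\end{subequations}
where $\Omega\subset\RR^d$, $d\ge1$, is a bounded domain with smooth boundary. In this model \cite{MLP}, cells alternate between a chemotactic state, with density $u_\gamma$, and a state with density $v_\gamma$ in which they secrete the attractant $w_\gamma$. The parameters $D$, $\alpha$, and $\theta$ are positive. The diffusivity of the chemotactic cells is scaled to one, and that of the secreting cells, $\delta\ge0$, may vanish. We set
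\[
\chi_1:=\frac{\theta}{1+\theta},\qquad \chi_2:=\frac1{1+\theta},\qquad a:=\chi_1+\delta\chi_2,\qquad \kappa:=(1+\theta)\gamma,
\]
as well as $n_\gamma:=u_\gamma+v_\gamma$ and $e_\gamma:=\theta v_\gamma-u_\gamma$, with initial values $n_0$ and $e_0$.

Fast switching drives $e_\gamma$ to zero. The expected limit \cite[Section~2]{PW} is therefore $(u,v,w):=(\chi_1n,\chi_2n,w)$, where $(n,w)$ solves the Keller-Segel system
\begin{subequations}\label{KS}
\begin{align}
\partial_t n&=\dv(a\nabla n-\chi_1n\nabla w)&&\text{in }(0,\Tm)\times\Omega,\\
\partial_t w&=D\Delta w-\alpha w+\chi_2n&&\text{in }(0,\Tm)\times\Omega,\\
0&=\nabla n\cdot\mathbf n=\nabla w\cdot\mathbf n&&\text{on }(0,\Tm)\times\partial\Omega,\\
(n,w)(0)&=(n_0,w_0)&&\text{in }\Omega.
\end{align}
\end{subequations}
Its maximal existence time $\Tm$ may be finite when $d\ge2$ \cite{HV,Wi13}. For $d=2$, the critical value of the mass $M:=\|n_0\|_1$ is
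\begin{equation}\label{Mc}
M_c:=\frac{4\pi aD}{\chi_1\chi_2}=4\pi D(1+\theta)\,\frac{\theta+\delta}{\theta},
\end{equation}
see Appendix~\ref{sec:ks}.

Two rigorous results on this limit are known to us. For $d\le3$ and $\delta=D=\alpha=\theta=1$, Painter and Winkler prove convergence along subsequences under the hypothesis that the solutions are bounded independently of $\gamma$ \cite[Lemmas~4.9 and~4.10]{PW}. The unconditional result is due to Lauren\c cot and Stinner \cite[Theorem~1.1]{LS24} and concerns $d=2$, $\delta=0$, and data in $W_3^1\times W_3^1\times W_2^2$. It states that $n_\gamma\to n$ in $L_2((0,T)\times\Omega)$ and $w_\gamma\to w$ in $C([0,T],W_2^1(\Omega))$ for $T<T_\infty$. Here $T_\infty$ is a small time given by a differential inequality, unless $M<M_c$, in which case the Liapunov functional of \cite{LS21} gives $T_\infty=\infty$. The proof is by compactness and yields no rate, and the extension to $\delta>0$ is left open in \cite{LS24}. Rates and initial layers for related limits in a different model with indirect signalling are obtained by energy methods in \cite{BHTT}.

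Our main result identifies the interval of convergence with $[0,\Tm)$, without restriction on $d$, $\delta$, or $M$. Throughout, we fix $p\in(d,\infty)$ with $p\ge2$, assume that
\begin{equation}\label{ic}
u_0,\,v_0,\,w_0\in W_p^1(\Omega)\ \text{ are non-negative and } M>0,
\end{equation}
and denote the maximal existence time for \eqref{PS} by $T_\gamma$, see Proposition~\ref{prop:wp}. For $q\in\{p,\infty\}$ we put
\[
\beta_p:=\frac12,\qquad \beta=\beta_\infty:=\frac12+\frac d{2p}<1,\qquad \omega_q(t):=\frac{t^{1-\beta_q}}{1+\gamma t}\le\min\Big\{\gamma^{\beta_q-1},\frac{t^{-\beta_q}}{\gamma}\Big\}.
\]

\begin{theorem}\label{thm:sl}
Assume \eqref{ic} and let $T\in(0,\Tm)$. There are $\gamma_0\ge1$ and $C>0$ such that, for $\gamma\ge\gamma_0$, one has $T_\gamma>T$,
\begin{equation}\label{rate1}
\|n_\gamma-n\|_{L_2((0,T)\times\Omega)}+\sup_{t\in[0,T]}\|(w_\gamma-w)(t)\|_{W_p^1}\le\frac C\gamma,
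\end{equation}
and, for $t\in[0,T]$ and $q\in\{p,\infty\}$,
\begin{equation}\label{rate2}
\big\|(u_\gamma-u)(t)+\chi_2\ee^{-\kappa t}e_0\big\|_q+\big\|(v_\gamma-v)(t)-\chi_2\ee^{-\kappa t}e_0\big\|_q\le C\omega_q(t).
\end{equation}
In particular, $n_\gamma\to n$ uniformly in $[0,T]\times\bar\Omega$. The constants depend on $\delta$ and the data only through upper bounds for $\delta$, $\|(u_0,v_0,w_0)\|_{W_p^1}$, and $\|n\|_{L_\infty((0,T)\times\Omega)}$.
\end{theorem}

The choice $(d,p,\delta)=(2,3,0)$ covers all data admitted in \cite{LS24}, and $\delta>0$ settles the question raised there. Both the interval and the rate are optimal.

\begin{theorem}\label{thm:opt}
Assume \eqref{ic}.
\begin{itemize}
\item[(a)] If $\Tm<\infty$ and $q>\max\{1,d/2\}$, then the suprema of $\|u_\gamma(t)\|_q$ and of $\|v_\gamma(t)\|_q$ over $t<\min\{\Tm,T_\gamma\}$ both tend to infinity as $\gamma\to\infty$.
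\item[(b)] Let $I$ be an open interval with $\bar I\subset[0,\Tm)$. Unless $\partial_tn=\delta\Delta n$ in $I\times\Omega$ (for $\delta=0$, unless $n$ is stationary on $I$),
\[
\liminf_{\gamma\to\infty}\gamma\big(\|u_\gamma-u\|_{L_1(I\times\Omega)}+\|v_\gamma-v\|_{L_1(I\times\Omega)}\big)>0.
\]
Moreover, $\gamma\int_\Omega(w_\gamma-w)(t)\dd x\to\chi_2^2\ee^{-\alpha t}\int_\Omega e_0\dd x$ for $t\in(0,\Tm)$.
\end{itemize}
\end{theorem}

Part~(a) sharpens \cite[Theorem~1.2]{LS24} and \cite[Theorem~1.4]{PW}, which give unboundedness in $L_2$ and $L_\infty$, respectively, on intervals extending beyond the blowup time.

When $\Tm=\infty$, it remains to decide whether one may take $T=\infty$. For subcritical masses, the bounds are indeed uniform in time, even though no Liapunov functional is known for $\delta>0$.

\begin{theorem}\label{thm:bd}
Assume \eqref{ic}, $d=2$, and $M<M_c$. Then $\Tm=\infty$ and there is $\gamma_0\ge1$ such that $T_\gamma=\infty$ for $\gamma\ge\gamma_0$ and
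\[
\sup_{\gamma\ge\gamma_0}\ \sup_{t\ge0}\big\{\|u_\gamma(t)\|_\infty+\|v_\gamma(t)\|_\infty+\|w_\gamma(t)\|_{W_p^1}\big\}<\infty.
\]
\end{theorem}

Uniformity of the convergence is governed by stability rather than by the mass. Given a non-negative steady state $(n_*,w_*)$ of \eqref{KS} with positive mass, let $\mu$ be the largest eigenvalue of the linearisation
\begin{equation}\label{A}
\mathcal A(N,W):=\big(\dv(a\nabla N-\chi_1N\nabla w_*-\chi_1n_*\nabla W),\ D\Delta W-\alpha W+\chi_2N\big)
\end{equation}
with Neumann boundary conditions and the constraint $\int_\Omega N\dd x=0$. The spectrum is real by Lemma~\ref{lem:spec}. We write
\[
y_\gamma:=\|u_\gamma-u\|_\infty+\|v_\gamma-v\|_\infty+\|w_\gamma-w\|_{W_p^1}.
\]

\begin{theorem}\label{thm:lt}
Assume \eqref{ic}, $\Tm=\infty$, and $n\in L_\infty((0,\infty)\times\Omega)$.
\begin{itemize}
\item[(a)] There are $c,C>0$ such that, for large $\gamma$, one has $T_\gamma>c\ln\gamma$ and $y_\gamma(t)\le C\ee^{Ct}/\gamma\le\gamma^{-1/2}$ for $1\le t\le c\ln\gamma$.
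\item[(b)] If $(n,w)(t)$ converges uniformly, as $t\to\infty$, to a steady state with $\mu<0$, then there is $C>0$ such that, for large $\gamma$,
\begin{equation}\label{unif}
T_\gamma=\infty\quad\text{and}\quad\sup_{t\ge1}y_\gamma(t)\le\frac C\gamma.
\end{equation}
For radial data in a ball, only radial eigenfunctions need to be taken into account in the definition of $\mu$.
\item[(c)] Let $(n_*,w_*)$ be a steady state with $\mu>0$ and consider data of the form $(u_0,v_0,w_0)=(\chi_1n_*-z,\chi_2n_*+z,w_*)$, so that $(n,w)\equiv(n_*,w_*)$. If $z$ lies outside a certain closed affine hyperplane of $W_p^1(\Omega)$, then there are times $t_\gamma=\mu^{-1}\ln\gamma+O(1)$ in $(0,T_\gamma)$ with
\[
\liminf_{\gamma\to\infty}\big\{\|(n_\gamma-n)(t_\gamma)\|_1+\|(w_\gamma-w)(t_\gamma)\|_1\big\}>0.
\]
\end{itemize}
\end{theorem}

Since $n_*$ is positive in $\bar\Omega$, all small $z$ comply with \eqref{ic} in~(c). Both alternatives occur for subcritical masses.

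\begin{corollary}\label{cor:plane}
Let $d=2$ and $\delta\ge0$.
\begin{itemize}
\item[(a)] If $\Omega$ is a disc, then \eqref{unif} holds for all radial data satisfying \eqref{ic} and $M<2M_c$.
\item[(b)] If $\Omega$ is arbitrary and $\alpha|\Omega|\le\pi D/2$, then for each $M\in[0.98M_c,M_c)$ there are smooth positive data of mass $M$ for which $\liminf_{\gamma\to\infty}\sup_{t\ge1}y_\gamma(t)>0$.
\end{itemize}
\end{corollary}

We do not identify a limit after the blowup time, and we do not treat the degenerate case $\mu=0$.

The proofs use no energy functional for \eqref{PS}. In Section~\ref{sec:wp}, the linear part of \eqref{PS1}--\eqref{PS2} is written as a heat semigroup run with a random clock. This representation is a classical random evolution in the sense of Griego and Hersh \cite{GH}. Our key observation is that the clock of a cell starting in the chemotactic state has negative moments of all orders less than one, uniformly in $\gamma$ and $\delta$. The drift term is thus smoothed as in \eqref{KS}, even for $\delta=0$. Section~\ref{sec:cv} reduces convergence to bounds on a residual involving only the limit solution. These are derived in Section~\ref{sec:ue}, and Theorems~\ref{thm:sl} and~\ref{thm:opt} follow in Sections~\ref{sec:pth} and~\ref{sec:opt}. Sections~\ref{sec:bd} and~\ref{sec:lt} deal with large times by iterating the finite time estimate. The iteration schemes are adapted from the approximation of attractors \cite{HLR}, from numerical error analysis near stable solutions \cite{HR}, and from proofs of nonlinear instability such as \cite{GuoH}. Three appendices contain standard inequalities, the known results on \eqref{KS} that we use, and regularity estimates for \eqref{KS}.

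\section{Well-posedness}\label{sec:wp}

We write $U=(u,v)$ and $Z=(U,w)$, and work in
\[
X:=C(\bar\Omega)^2\times W_p^1(\Omega),\qquad\|Z\|_X:=\|u\|_\infty+\|v\|_\infty+\|w\|_{W_p^1}.
\]
Let $H(t):=\ee^{t\Delta}$ be the Neumann heat semigroup and $G(t):=\ee^{-\alpha t}H(Dt)$. For a vector field $F$, $\dv F$ denotes the functional $\varphi\mapsto-\int_\Omega F\cdot\nabla\varphi\dd x$. We set $k_b(t):=t^{-b}$ and denote convolution in time over $(0,t)$ by $*$. Constants may depend on $\Omega$, $p$, $\theta$, $D$, $\alpha$, and an upper bound $\Lambda$ for $\max\{1,\delta\}$, but never on $\gamma\ge1$. Note that $a\in[\chi_1,\Lambda]$.

Let $(\xi_t)_{t\ge0}$ be the Markov chain on $\{1,2\}$ with generator $Q$, and let $\tau_t$ be its clock:
\[
Q:=\gamma\begin{pmatrix}-1&1\\ \theta&-\theta\end{pmatrix},\qquad\tau_t:=\int_0^t\big(\one_{\{\xi_s=1\}}+\delta\one_{\{\xi_s=2\}}\big)\dd s.
\]
With $\PP_i$ and $\EE_i$ referring to $\xi_0=i$, we have
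\begin{equation}\label{Pij}
P_{ij}(t):=\PP_i(\xi_t=j)=\chi_j+(\one_{\{i=j\}}-\chi_j)\ee^{-\kappa t}.
\end{equation}
For $U=(U_1,U_2)\in C(\bar\Omega)^2$, $F\in L_p(\Omega;\RR^d)$, and $j\in\{1,2\}$, define
\begin{align*}
(S_\gamma(t)U)_j&:=\sum_{i=1}^2\EE_i\big[\one_{\{\xi_t=j\}}H(\tau_t)U_i\big],&
(K_\gamma(t)F)_j&:=\EE_1\big[\one_{\{\xi_t=j\}}H(\tau_t)\dv F\big],\\
(S_\infty(t)U)_j&:=\chi_jH(at)(U_1+U_2),&(K_\infty(t)F)_j&:=\chi_jH(at)\dv F,
\end{align*}
and put $\Pi:=S_\infty(0)$. Let $(\varphi_k)_{k\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. By the Feynman-Kac formula, $S_\gamma(t)$ acts on $\RR^2\varphi_k$ as the matrix $\exp(t(Q^\top-\lambda_k\diag(1,\delta)))$. By density, $S_\gamma$ is thus the semigroup associated with \eqref{PS1}--\eqref{PS2} without the drift term.

\begin{lemma}\label{lem:clock}
For $s,t>0$ and $b\in(0,1)$,
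\begin{equation}\label{tail}
\PP_1(\tau_t<s)\le\frac{s}{\chi_1t},\qquad\EE_1\big[\tau_t^{-b}\big]\le C(b)t^{-b}.
\end{equation}
Furthermore, for $\gamma\in[1,\infty]$ and $q\in\{p,\infty\}$,
\begin{gather}
\|S_\gamma(t)U\|_\infty\le\|U\|_\infty,\qquad\|K_\gamma(t)F\|_q\le Ct^{-\beta_q}\|F\|_p,\label{SK}\\
\int_0^\infty\|K_\gamma(t)F\|_2^2\dd t\le C\|F\|_2^2.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\vartheta_s$ be the first time at which the chain has spent the time $s$ in state~$1$. Until then it makes on average $\gamma s$ visits to state~$2$, each of mean length $1/(\gamma\theta)$. Hence $\EE_1[\vartheta_s]=s+s/\theta=s/\chi_1$. Since $\tau_t<s$ implies $\vartheta_s>t$, Markov's inequality gives the first bound in \eqref{tail}, and the second follows by integration. Together with \eqref{heat}, this yields \eqref{SK}.

By \eqref{tail}, $\EE_1[\ee^{-\lambda\tau_t}]\le\min\{1,(\chi_1\lambda t)^{-1}\}$, and $\ee^{-a\lambda t}$ obeys the same bound. The square of this bound has integral $2/(\chi_1\lambda)$ over $t>0$. So \eqref{K2} follows from Bessel's inequality $\sum_{k\ge1}\lambda_k^{-1}(\int_\Omega F\cdot\nabla\varphi_k\dd x)^2\le\|F\|_2^2$.
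\end{proof}

For $\gamma\in[1,\infty]$ and $Z_0=(U_0,w_0)\in X$, consider
\begin{equation}\label{mild}
U_\gamma=S_\gamma U_0-K_\gamma*(u_\gamma\nabla w_\gamma),\qquad w_\gamma=Gw_0+G*v_\gamma.
\end{equation}
Let $\gamma<\infty$. Taking Fourier coefficients shows that a continuous $X$-valued function solves \eqref{mild} if and only if it solves \eqref{PS} weakly, with test functions in $W_2^2(\Omega)$ satisfying the Neumann condition. In particular, the solutions considered in \cite{LS21,LS24,PW} solve \eqref{mild}. For $\gamma=\infty$ we drop the index. Then \eqref{mild} means that $U=(\chi_1n,\chi_2n)$, where $(n,w)$ is the mild, hence classical, solution to \eqref{KS} \cite[Theorem~3.1]{HoWi}. Its initial value is $U(0)=\Pi U_0$.

\begin{proposition}\label{prop:wp}
For $\gamma\in[1,\infty]$ and $Z_0\in X$, \eqref{mild} has a unique maximal continuous $X$-valued solution, which is unbounded in $X$ if it is not global. It conserves $\int_\Omega(u_\gamma+v_\gamma)\dd x$ and is non-negative if $Z_0$ is. For $R>0$ there is $t_R>0$ such that the solutions with $\|Z_0\|_X\le R$ exist and are uniformly bounded on $[0,t_R]$.
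\end{proposition}

\begin{proof}
Owing to \eqref{SK} and \eqref{G}, the contraction principle applies and gives everything except conservation of mass and non-negativity. The former follows by testing with $1$. The latter is classical for $\gamma=\infty$, so let $\gamma<\infty$. As $u_\gamma\nabla w_\gamma$ is square integrable, $u_\gamma$ belongs to $L_2((0,T),W_2^1(\Omega))\cap W_2^1((0,T),W_2^1(\Omega)')$ for $T<T_\gamma$, and so does $v_\gamma$ if $\delta>0$. We may thus test \eqref{PS1} with $u_\gamma^-:=\min\{u_\gamma,0\}$ and \eqref{PS2} with $\theta v_\gamma^-$. Since $(\theta v_\gamma-u_\gamma)(u_\gamma^--\theta v_\gamma^-)\le0$, we find
\[
\frac{\mathrm d}{\mathrm dt}\big(\|u_\gamma^-\|_2^2+\theta\|v_\gamma^-\|_2^2\big)\le\frac12\|\nabla w_\gamma\|_\infty^2\|u_\gamma^-\|_2^2 .
\]
By \eqref{duh}, $\|\nabla w_\gamma(t)\|_\infty^2=O(t^{-\sigma})$ on $(0,T)$ with $\sigma<1$. Gronwall's lemma gives $u_\gamma,v_\gamma\ge0$, and then $w_\gamma\ge0$.
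\end{proof}

\section{Convergence}\label{sec:cv}

In this section and the next, $Z=(U,w)$ is a solution to \eqref{mild} with $\gamma=\infty$ and datum $Z_0\in X$, such that
\begin{equation}\label{R}
\|Z_0\|_X\le R\quad\text{and}\quad\|Z(t)\|_X\le R,\qquad t\in[0,T].
\end{equation}
Constants may now also depend on $R$ and on an upper bound for $T$. We introduce the flux $F:=u\nabla w$ and the residual
\[
r_\gamma:=(S_\gamma-S_\infty)U_0-(K_\gamma-K_\infty)*F .
\]
If $Z_\gamma$ solves \eqref{mild} with datum $Z_0+E_0$, where $E_0=(E_0^U,E_0^w)$, and $F_\gamma:=u_\gamma\nabla w_\gamma$, then
\begin{equation}\label{err}
U_\gamma-U=S_\gamma E_0^U+r_\gamma-K_\gamma*(F_\gamma-F),\qquad w_\gamma-w=GE_0^w+G*(v_\gamma-v).
\end{equation}
We first show that a bound on $r_\gamma$ suffices for convergence. For $\gamma=\infty$ we have $r_\gamma=0$, and $(1+\gamma t)^{\beta-1}$ is to be read as zero.

\begin{proposition}\label{prop:st}
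Assume \eqref{R} and that $\|r_\gamma(t)\|_\infty\le c_1(1+\gamma t)^{\beta-1}$ on $[0,T]$. There are positive $\gamma_0$, $\eta_0$, and $C$, depending also on $c_1$, such that, if $\gamma\in[\gamma_0,\infty]$ and $\|E_0\|_X\le\eta_0$, then $Z_\gamma$ exists on $[0,T]$ and $y_\gamma=\|Z_\gamma-Z\|_X$ satisfies
\begin{equation}\label{stab}
y_\gamma\le C\big(\|E_0\|_X+\|r_\gamma\|_\infty+k_\beta*\|r_\gamma\|_\infty\big)\quad\text{on }[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Let $\|E_0\|_X\le1$. Since
\begin{equation}\label{FF}
\|F_\gamma-F\|_p\le(2R+y_\gamma)y_\gamma,
\end{equation}
we infer from \eqref{err}, \eqref{SK}, and \eqref{G} that
\[
y_\gamma\le g+Ck_\beta*\big[(1+y_\gamma)y_\gamma\big],\qquad g:=C\|E_0\|_X+\|r_\gamma\|_\infty .
\]
The function $g$ need not be small near $t=0$, but it is bounded by a constant $c_2$. In particular $y_\gamma(0)\le c_2$. As long as $y_\gamma\le c_2+1$, Lemma~\ref{lem:gr} and \eqref{conv1} give
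\[
y_\gamma\le g+Ck_\beta*g\le c_2+C\big(\|E_0\|_X+\gamma^{\beta-1}\big).
\]
The right-hand side is at most $c_2+1/2$ if $\eta_0$ is small and $\gamma_0$ is large. By continuity and Proposition~\ref{prop:wp}, the solution exists and obeys these inequalities on all of $[0,T]$.
\end{proof}

\section{Uniform estimates}\label{sec:ue}

We now estimate the residual. The initial layer is
\[
\ell_\gamma(t):=\ee^{-\kappa t}(I-\Pi)U_0=\chi_2\ee^{-\kappa t}(-e_0,e_0).
\]

\begin{proposition}\label{prop:res}
Assume \eqref{R} and let $\gamma\in[1,\infty)$.
\begin{itemize}
\item[(a)] For $t\in[0,T]$, $\|r_\gamma(t)\|_\infty\le C(1+\gamma t)^{\beta-1}$.
\item[(b)] If also $\|U_0\|_{W_p^1}\le R$, then, for $t\in[0,T]$ and $q\in\{p,\infty\}$,
\begin{gather}
\|r_\gamma(t)-\ell_\gamma(t)\|_q\le C\omega_q(t),\label{res1}\\
\|(r_\gamma)_1+(r_\gamma)_2\|_{L_2((0,T)\times\Omega)}\le C/\gamma.\label{res2}
\end{gather}
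\end{itemize}
\end{proposition}

\subsection{Averaging estimates}

We fix $t>0$ and set $\rho:=\tau_t/t\in[0,\Lambda]$.

\begin{lemma}\label{lem:mom}
If $\gamma t\ge1$, then, for $i,j\in\{1,2\}$ and $m\ge1$,
\[
\big|\EE_i[\one_{\{\xi_t=j\}}(\rho-a)]\big|\le\frac C{\gamma t},\qquad\EE_i\big[|\rho-a|^m\big]\le\frac{C(m)}{(\gamma t)^{m/2}}.
\]
\end{lemma}

\begin{proof}
Let $h:=(1-a,\delta-a)$. Then $|h_i|\le\Lambda$, $\chi_1h_1+\chi_2h_2=0$, $Qh=-\kappa h$, and $t(\rho-a)=\int_0^th_{\xi_s}\dd s$. By the Markov property,
\[
t\,\EE_i[\one_{\{\xi_t=j\}}(\rho-a)]=\int_0^t\sum_{k=1}^2h_k\big[P_{ik}(s)P_{kj}(t-s)-\chi_k\chi_j\big]\dd s .
\]
By \eqref{Pij}, the modulus of the bracket is at most $\ee^{-\kappa s}+\ee^{-\kappa(t-s)}$. This proves the first bound.

Next, let $z:=\pm\sqrt{\kappa/t}/(2\Lambda)$ and $\phi_i:=1+zh_i/\kappa$. As $\kappa t\ge1$, we have $\phi_i\in[1/2,3/2]$ and
\[
\big((Q+z\diag h)\phi\big)_i=\frac{z^2h_i^2}{\kappa}\le\frac{\phi_i}{2t}.
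\]
The off-diagonal entries of $Q+z\diag h$ are non-negative, so that $\exp(t(Q+z\diag h))\phi\le\ee^{1/2}\phi$. The Feynman-Kac formula then gives
\[
\EE_i\Big[\exp\Big(\pm\frac{\sqrt{\kappa t}}{2\Lambda}(\rho-a)\Big)\Big]\le3\ee^{1/2},
\]
which implies the second bound.
\end{proof}

\begin{lemma}\label{lem:av}
Let $Y$ be a Banach space and $b\in(-1,1)$, and let $g\in C^2((0,\infty),Y)$ satisfy $\|g^{(k)}(s)\|_Y\le s^{-b-k}$ for $s>0$ and $k\in\{0,1,2\}$. Assume that either $b>0$ and $i=1$, or $b\le0$ and $g$ extends continuously to $s=0$. Then
\[
\big\|\EE_i[\one_{\{\xi_t=j\}}g(\tau_t)]-\chi_jg(at)\big\|_Y\le C(b)\frac{t^{-b}}{1+\gamma t}.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $\tilde g(s):=t^bg(ts)$, which obeys the same bounds, we have to estimate $\EE_i[\one_{\{\xi_t=j\}}\tilde g(\rho)]-\chi_j\tilde g(a)$ by $C/(1+\gamma t)$. There is $m'>1$ with $\EE_i[\rho^{-bm'}]\le C$. This follows from \eqref{tail} if $b>0$ and from $\rho\le\Lambda$ otherwise. The claim is therefore clear for $\gamma t\le1$.

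For $\gamma t\ge1$, write $\tilde g(\rho)=\tilde g(a)+(\rho-a)\tilde g'(a)+\mathcal T$. Then
\[
\|\mathcal T\|_Y\le C(\rho-a)^2(1+\rho^{-b}),
\]
by Taylor's formula if $\rho\ge a/2$, and because $(\rho-a)^2\ge\chi_1^2/4$ otherwise. H\"older's inequality and Lemma~\ref{lem:mom} yield $\EE_i[\|\mathcal T\|_Y]\le C/(\gamma t)$. The linear term contributes at most $C/(\gamma t)$ by Lemma~\ref{lem:mom}, and the constant term contributes $\|(P_{ij}(t)-\chi_j)\tilde g(a)\|_Y\le C\ee^{-\kappa t}$.
\end{proof}

\begin{corollary}\label{cor:av}
Let $t>0$, $q\in\{p,\infty\}$, $V\in C(\bar\Omega)^2$, and $\Phi\in L_p(\Omega;\RR^d)$. Then
\begin{align}
\|(S_\gamma-S_\infty)(t)V\|_\infty&\le\frac{C}{1+\gamma t}\|V\|_\infty,\label{dS}\\
\|(K_\gamma-K_\infty)(t)\Phi\|_q&\le\frac{Ct^{-\beta_q}}{1+\gamma t}\|\Phi\|_p,\label{dK}\\
\|(S_\gamma-S_\infty)(t)V-\ee^{-\kappa t}(I-\Pi)V\|_q&\le C\omega_q(t)\|\nabla V\|_p\quad\text{if }V\in W_p^1(\Omega)^2.\label{dS1}
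\end{align}
\end{corollary}

\begin{proof}
By \eqref{heat}, Lemma~\ref{lem:av} applies, after normalisation, to $g(s)=H(s)V_i$ with $b=0$ and to $g(s)=H(s)\dv\Phi$ with $b=\beta_q$. This gives \eqref{dS} and \eqref{dK}. It also applies to $g(s)=H(s)V_i-V_i$ with $b=\beta_q-1$, since $g'(s)=H(s)\dv\nabla V_i$. By \eqref{Pij}, the subtracted constants produce exactly the term $\ee^{-\kappa t}(I-\Pi)V$ in \eqref{dS1}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:res}}

Since $\|F\|_p\le R^2$, it follows from \eqref{dS}, \eqref{dK}, and \eqref{conv1} that $\|r_\gamma(t)\|_\infty\le C(1+\gamma t)^{-1}+C\gamma^{\beta-1}$. This proves~(a).

For~(b), set $f:=-\dv F$. By Lemma~\ref{lem:reg}~(b),
\[
\|f(s)\|_q\le Cs^{-\beta_q},\qquad\|\nabla f(s)\|_p\le Cs^{-1},\qquad\|f\|_{L_2((0,T)\times\Omega)}\le C.
\]
We use \eqref{dS1} for the term containing $U_0$ and split the convolution at $s=t/2$. On $(0,t/2)$ we apply \eqref{dK}. On $(t/2,t)$ we write $-K_\gamma(t-s)F(s)=S_\gamma(t-s)(f(s),0)$, and similarly for $K_\infty$, and apply \eqref{dS1}. Thus
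\begin{align*}
\|r_\gamma(t)-\ell_\gamma(t)\|_q&\le C\omega_q(t)+C\int_0^{t/2}\frac{(t-s)^{-\beta_q}}{1+\gamma(t-s)}\dd s\\
&\qquad+C\int_{t/2}^t\Big[t^{-\beta_q}\ee^{-\kappa(t-s)}+\frac{\omega_q(t-s)}{t}\Big]\dd s ,
\end{align*}
and \eqref{res1} follows from \eqref{conv2} with $b=0$.

To prove \eqref{res2}, note that $U+r_\gamma=S_\gamma U_0+S_\gamma*(f,0)$. Fix $k\ge0$ and put $\lambda:=\lambda_k$. Let $(x_1,x_2)$, $\hat f$, and $\hat n$ be the $k$-th Fourier coefficients of $U+r_\gamma$, $f$, and $n$, and let $\epsilon:=\theta x_2-x_1$. Then
\[
x_1'=-\lambda x_1+\gamma\epsilon+\hat f,\qquad x_2'=-\delta\lambda x_2-\gamma\epsilon,\qquad\hat n'=-a\lambda\hat n+\hat f .
\]
Multiplying the first two equations by $\lambda x_1$ and $\theta\lambda x_2$ and adding, we obtain
\[
\lambda^2\int_0^T(x_1^2+\theta\delta x_2^2)\dd t\le b_k^2:=\lambda\big(x_1(0)^2+\theta x_2(0)^2\big)+\int_0^T\hat f^2\dd t .
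\]
Since $\epsilon'+\kappa\epsilon=\lambda x_1-\theta\delta\lambda x_2-\hat f$, it follows that $\|\epsilon-\epsilon(0)\ee^{-\kappa t}\|_{L_2(0,T)}\le Cb_k/\gamma$. The coefficient $x:=x_1+x_2-\hat n$ of $(r_\gamma)_1+(r_\gamma)_2$ solves
\[
x'+a\lambda x=\chi_2(1-\delta)\lambda\epsilon,\qquad x(0)=0.
\]
The kernel $\lambda\ee^{-a\lambda t}$ has $L_1$-norm at most $1/a$ and $L_2$-norm at most $\sqrt{\lambda/a}$. Hence, by Young's inequality,
\[
\|x\|_{L_2(0,T)}\le\frac{Cb_k}{\gamma}+\frac{C\sqrt\lambda\,|\epsilon(0)|}{\kappa}\le\frac{Cb_k}\gamma .
\]
As $\sum_kb_k^2=\|\nabla u_0\|_2^2+\theta\|\nabla v_0\|_2^2+\|f\|_{L_2((0,T)\times\Omega)}^2\le C$, this gives \eqref{res2}.\qed

\section{Convergence: proof of Theorem~\ref{thm:sl}}\label{sec:pth}

Combining Propositions~\ref{prop:st} and~\ref{prop:res} with \eqref{conv1} and \eqref{conv2} gives the following estimates, which will also be used for large times.

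\begin{corollary}\label{cor:st}
Assume \eqref{R}. There are positive $\gamma_0$, $\eta_0$, and $C$ such that, for $\gamma\in[\gamma_0,\infty]$ and $\|E_0\|_X\le\eta_0$, the solution with datum $Z_0+E_0$ exists on $[0,T]$ and
\begin{equation}\label{y1}
y_\gamma(t)\le C\big(\|E_0\|_X+(1+\gamma t)^{\beta-1}\big),\qquad t\in[0,T].
\end{equation}
If also $\|U_0\|_{W_p^1}\le R$ and $\gamma<\infty$, then
\begin{equation}\label{y2}
y_\gamma(t)\le C\big(\|E_0\|_X+\ee^{-\kappa t}\|e_0\|_\infty+\omega_\infty(t)\big),\qquad t\in[0,T].
\end{equation}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
By \eqref{G}, the bounds \eqref{R} and $\|U_0\|_{W_p^1}\le R$ hold with a constant $R$ controlled by the quantities listed in the theorem. We apply Corollary~\ref{cor:st} with $E_0=0$. For $\gamma\ge\gamma_0$, we obtain $T_\gamma>T$ and, by \eqref{FF},
\begin{equation}\label{yL1}
\|(F_\gamma-F)(t)\|_p\le Cy_\gamma(t)\le C\big(\ee^{-\gamma t}+\omega_\infty(t)\big),\qquad\int_0^Ty_\gamma\dd t\le\frac C\gamma .
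\end{equation}
Then \eqref{err}, \eqref{SK}, \eqref{res1}, and \eqref{conv2} give
\[
\|U_\gamma-U-\ell_\gamma\|_q\le C\omega_q+Ck_{\beta_q}*y_\gamma\le C\omega_q,
\]
which is \eqref{rate2}. Splitting $v_\gamma-v$ into the layer, which belongs to $W_p^1(\Omega)$, and the remainder, we deduce from \eqref{G} and \eqref{conv2} that
\[
\|(w_\gamma-w)(t)\|_{W_p^1}\le\frac{C\|e_0\|_{W_p^1}}{\kappa}+C(k_{1/2}*\omega_p)(t)\le\frac C\gamma .
\]
Finally, Minkowski's inequality, \eqref{K2}, and \eqref{yL1} imply that
\[
\|K_\gamma*(F_\gamma-F)\|_{L_2((0,T)\times\Omega)}\le C\int_0^T\|F_\gamma-F\|_2\dd t\le\frac C\gamma .
\]
Together with \eqref{err} and \eqref{res2}, this completes the proof of \eqref{rate1}.
\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:opt}}\label{sec:opt}

(a) For each $t\in(0,\Tm)$, Theorem~\ref{thm:sl} gives $\|u_\gamma(t)\|_q\to\chi_1\|n(t)\|_q$ and $\|v_\gamma(t)\|_q\to\chi_2\|n(t)\|_q$. It thus suffices to know that $\|n\|_q$ is unbounded on $(0,\Tm)$. This is the criterion of \cite[Lemma~3.2]{BBTW}, whose proof we recall.

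Suppose that $\|n\|_q$ is bounded. Decreasing $q$ if necessary, we find $r\in(d,p]$ with $0\le1/q-1/r<1/d$. By \eqref{grad}, $\|\nabla w\|_r$ is bounded. For $m\in(d,r)$, H\"older's inequality and conservation of mass give $\|n\nabla w\|_m\le C\|n\|_\infty^{\nu}$ with $\nu:=1-(r-m)/(mr)<1$. Using \eqref{heat} with $m$ in place of $p$, we get
\[
\sup_{[0,t]}\|n\|_\infty\le C+C\sup_{[0,t]}\|n\|_\infty^\nu,\qquad t<\Tm.
\]
So $n$ is bounded, and $w$ is bounded in $W_p^1(\Omega)$ by \eqref{G}. This contradicts $\Tm<\infty$.

(b) By \eqref{PS2} and Theorem~\ref{thm:sl},
\[
\gamma\big[\theta(v_\gamma-v)-(u_\gamma-u)\big]=\gamma e_\gamma=\delta\Delta v_\gamma-\partial_tv_\gamma\longrightarrow\chi_2(\delta\Delta n-\partial_tn)
\]
in the sense of distributions in $I\times\Omega$. The first claim follows. Next, integrating \eqref{PS1} and \eqref{PS2} over $\Omega$ gives $\int_\Omega(v_\gamma-v)\dd x=\chi_2\int_\Omega e_\gamma\dd x=\chi_2\ee^{-\kappa t}\int_\Omega e_0\dd x$. Hence, by \eqref{PS3}, for $\kappa>\alpha$,
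\[
\int_\Omega(w_\gamma-w)(t)\dd x=\chi_2\,\frac{\ee^{-\alpha t}-\ee^{-\kappa t}}{\kappa-\alpha}\int_\Omega e_0\dd x ,
\]
which implies the second claim.\qed

\section{Boundedness: proof of Theorem~\ref{thm:bd}}\label{sec:bd}

Let $X_M$ be the closed set of non-negative elements of $X$ with $\int_\Omega(u+v)\dd x=M$. For $V\in X_M$, let $\Psi^tV$ be the solution to \eqref{mild} with $\gamma=\infty$ and datum $V$. By Proposition~\ref{prop:ks}~(i)--(iii), it is global and converges in $X$ to a steady state, and all steady states in $X_M$ have norm at most some $R_0$. We put
\[
R:=\max\{\|Z_0\|_X,R_0+2\},\qquad\mathcal B:=\{V\in X_M:\ \|V\|_X\le R\}.
\]
By Proposition~\ref{prop:wp} and Lemma~\ref{lem:reg}~(a), the closure $\mathcal K$ of $\Psi^{t_R}\mathcal B$ is a compact subset of $X_M$. For each $V\in\mathcal K$ there is $s>0$ with $\|\Psi^sV\|_X<R-1$. By \eqref{y1} with $\gamma=\infty$, this remains true in a neighbourhood of $V$, with a common bound for the solutions on $[0,s]$. Covering $\mathcal K$ by finitely many such neighbourhoods, we find $T_1$ and $R_1\ge R$ such that each $V\in\mathcal B$ has a return time $s(V)\in[t_R,T_1]$ with
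\[
\sup_{t\in[0,s(V)]}\|\Psi^tV\|_X\le R_1,\qquad\|\Psi^{s(V)}V\|_X\le R-1 .
\]
We now use \eqref{y1} with $E_0=0$, the constants depending only on $R_1$ and $T_1$. For all $V\in\mathcal B$ and $\gamma\ge\gamma_0$, the solution to \eqref{PS} with datum $V$ exists and is bounded by $R_1+C$ on $[0,s(V)]$. At time $s(V)$ its norm is at most $R-1+C(1+\gamma t_R)^{\beta-1}$, so that it lies again in $\mathcal B$ if $\gamma_0$ is large enough. Since $Z_0\in\mathcal B$ and each step lasts at least $t_R$, iteration completes the proof.\qed

\section{Large times: proof of Theorem~\ref{thm:lt}}\label{sec:lt}

In this section, constants may depend on $\delta$ and on the data, and we write $E:=Z_\gamma-Z$. Since $n$ is bounded, \eqref{G} and Lemma~\ref{lem:reg}~(a) show that $(n,w)(t)$ is bounded in $W_p^1(\Omega)\times W_p^2(\Omega)$ for $t\ge1$. We may thus apply \eqref{y2} starting from any time $t_0\ge1$. There is no layer then, because $\theta v(t_0)=u(t_0)$. Hence, given $T\ge1$, there are $\gamma_0$, $\eta_0$, and $C$ such that, if $t_0\in[1,T_\gamma)$, $\gamma\ge\gamma_0$, and $y_\gamma(t_0)\le\eta_0$, then $T_\gamma>t_0+T$ and
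\begin{equation}\label{restart}
y_\gamma(t_0+t)\le C\big(y_\gamma(t_0)+\omega_\infty(t)\big),\qquad t\in[0,T].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lt}~(a)]
By Theorem~\ref{thm:sl}, $y_\gamma\le C/\gamma$ on $[1,2]$. By \eqref{restart}, $y_\gamma(t+1)\le C(y_\gamma(t)+1/\gamma)$ whenever $y_\gamma(t)\le\eta_0$. Induction gives $y_\gamma(t)\le C\ee^{Ct}/\gamma$ as long as the right-hand side does not exceed $\eta_0$, and the claim follows for small $c$.
\end{proof}

\subsection{Linearisation}

Let $Z_*=(u_*,v_*,w_*):=(\chi_1n_*,\chi_2n_*,w_*)$ be a steady state with positive mass. Then $n_*$ is a positive multiple of $\ee^{\chi_1w_*/a}$ and is smooth. For $V=(V_1,V_2,V_3)\in X$, set $BV:=V_1\nabla w_*+u_*\nabla V_3$. Let $X_0$ be the subspace of $X$ where $\int_\Omega(V_1+V_2)\dd x=0$, and note that $E(t)\in X_0$. For $V\in X_0$, let $L(\cdot)V=(\mathcal U,W)$ solve
\begin{equation}\label{L}
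\mathcal U=S_\infty(V_1,V_2)-K_\infty*B(\mathcal U,W),\qquad W=GV_3+G*\mathcal U_2 .
\end{equation}
Equivalently, $\mathcal U=(\chi_1N,\chi_2N)$ and $\partial_t(N,W)=\mathcal A(N,W)$ with $(N,W)(0)=(V_1+V_2,V_3)$.

\begin{lemma}\label{lem:spec}
The eigenvalues of $\mathcal A$ are real, there is a largest one $\mu$, and $\|L(t)V\|_X\le C\ee^{\mu t}\|V\|_X$ for $V\in X_0$. If $\mu>0$, then there are smooth functions $\phi\not\equiv0$ and $\psi$ satisfying the Neumann condition and
\begin{equation}\label{adj}
a\Delta\phi+\chi_1\nabla w_*\cdot\nabla\phi+\chi_2\psi=\mu\phi,\qquad D\Delta\psi-\alpha\psi-\chi_1\dv(n_*\nabla\phi)=\mu\psi .
\end{equation}
\end{lemma}

\begin{proof}
The map $(N,W)(0)\mapsto(N,W)(t)$ is a strongly continuous semigroup on the subspace of $C(\bar\Omega)\times W_p^1(\Omega)$ where $N$ has zero mean. By \eqref{duh}, it is bounded into $H_p^\sigma(\Omega)\times H_p^{1+\sigma}(\Omega)$ for $t>0$, hence compact. So the spectrum of its generator consists of eigenvalues of finite multiplicity, finitely many of which lie in any right half-plane. One of them is $-\alpha$, with eigenvector $(0,1)$. Generalised eigenvectors are smooth by elliptic regularity.

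For $N$ with zero mean, let $\mathcal GN$ be the solution with zero mean to $-\dv(n_*\nabla\mathcal GN)=N$ with the Neumann condition. Consider the scalar product
\[
\langle(N,W),(N',W')\rangle:=\int_\Omega\big(\chi_2N\,\mathcal GN'+\chi_1WW'\big)\dd x.
\]
The first component of $\mathcal A(N,W)$ equals $\dv(n_*\nabla(aN/n_*-\chi_1W))$. Therefore $-\langle\mathcal A(N,W),(N',W')\rangle$ is equal to
\[
\int_\Omega\Big[\frac{a\chi_2NN'}{n_*}+\chi_1(D\nabla W\cdot\nabla W'+\alpha WW')-\chi_1\chi_2(NW'+N'W)\Big]\dd x,
\]
which is symmetric. The eigenvalues are thus real and semisimple, and the growth bound follows from the spectral decomposition of compact semigroups \cite[Corollary~V.3.2]{EN}.

If $\mu>0$ and $(N,W)$ is a corresponding eigenvector, put $\phi:=\chi_2(\chi_1W-aN/n_*)/\mu$ and $\psi:=\chi_1W$. Then $-\dv(n_*\nabla\phi)=\chi_2N$. Since $a\Delta\phi+\chi_1\nabla w_*\cdot\nabla\phi=a\dv(n_*\nabla\phi)/n_*$, we obtain \eqref{adj}. Finally, $\phi\equiv0$ would force $N\equiv W\equiv0$.
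\end{proof}

\begin{lemma}\label{lem:step}
Let $T\ge1$ and $\varepsilon(t_0):=\sup_{t\ge t_0}\|Z(t)-Z_*\|_X$. There are $\gamma_0$, $\eta_0$, and $C$ such that, if $t_0\in[1,T_\gamma)$, $\gamma\ge\gamma_0$, and $\eta:=y_\gamma(t_0)\le\eta_0$, then
\[
\|E(t_0+T)-L(T)E(t_0)\|_X\le\frac C\gamma+C\big(\gamma^{\beta-1}+\varepsilon(t_0)+\eta\big)\eta .
\]
\end{lemma}

\begin{proof}
We shift $t_0$ to $0$ and write $E_0:=E(t_0)$ and $\varepsilon:=\varepsilon(t_0)$. We have $F_\gamma-F=BE+\mathcal N$, where
\[
\mathcal N:=(u_\gamma-u)\nabla(w_\gamma-w_*)+(u-u_*)\nabla(w_\gamma-w).
\]
By \eqref{restart}, $\|BE\|_p\le C(\eta+\omega_\infty)$ and $\|\mathcal N\|_p\le(2\varepsilon+y_\gamma)y_\gamma\le C((\varepsilon+\eta)\eta+\omega_\infty)$. According to \eqref{err}, $E$ solves \eqref{L} with $V=E_0$, up to the additional term
\[
g:=r_\gamma+(S_\gamma-S_\infty)E_0^U-(K_\gamma-K_\infty)*BE-K_\gamma*\mathcal N
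\]
in the first equation. We estimate $g$ with \eqref{res1} (here $\ell_\gamma=0$), \eqref{dS}, \eqref{dK}, \eqref{SK}, \eqref{conv1}, and \eqref{conv2}, and find
\[
\|g(t)\|_\infty\le C\omega_\infty(t)+C\big((1+\gamma t)^{\beta-1}+\varepsilon+\eta\big)\eta .
\]
The function $x:=\|E-LE_0\|_X$ satisfies $x\le\|g\|_\infty+Ck_\beta*x$. By Lemma~\ref{lem:gr}, $x(T)\le\|g(T)\|_\infty+C(k_\beta*\|g\|_\infty)(T)$, and we conclude with \eqref{conv1} and \eqref{conv2}.
\end{proof}

\subsection{Stable steady states}

\begin{proof}[Proof of Theorem~\ref{thm:lt}~(b)]
The orbit $\{Z(t):t\ge1\}$ is relatively compact in $X$, so that $\varepsilon(t_0)\to0$ as $t_0\to\infty$. As $\mu<0$, there is $T\ge1$ such that $L(T)$ has norm at most $1/4$ on $X_0$. By Lemma~\ref{lem:step}, there are $t_1\ge1$, $\eta_1>0$, and $C_1>0$ such that, for large $\gamma$,
\[
y_\gamma(t+T)\le\frac12y_\gamma(t)+\frac{C_1}\gamma\quad\text{whenever }t\ge t_1\text{ and }y_\gamma(t)\le\eta_1 .
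\]
By Theorem~\ref{thm:sl}, there is $C_2\ge2C_1$ with $y_\gamma\le C_2/\gamma$ on $[1,t_1+T]$ for large $\gamma$. If also $C_2/\gamma\le\eta_1$, this bound propagates to $[1,\infty)$ by induction. For radial data, the same proof applies in the invariant subspace of radial functions.
\end{proof}

\subsection{Unstable steady states}

\begin{proof}[Proof of Theorem~\ref{thm:lt}~(c)]
Here $Z\equiv Z_*$ and $\varepsilon\equiv0$. With $\phi$ and $\psi$ from Lemma~\ref{lem:spec}, set
\[
J(V):=\int_\Omega\big[(V_1+V_2)\phi+V_3\psi\big]\dd x,\qquad\zeta:=\mu\phi-\Delta\phi-\nabla w_*\cdot\nabla\phi .
\]
By \eqref{adj}, $J(L(t)V)=\ee^{\mu t}J(V)$. Also $\zeta\not\equiv0$, because
\[
\int_\Omega\ee^{w_*}\zeta\phi\dd x=\int_\Omega\ee^{w_*}(\mu\phi^2+|\nabla\phi|^2)\dd x>0.
\]
Consequently,
\[
A:=\int_\Omega\zeta\Big(z+\frac\delta\mu\Delta v_*\Big)\dd x
\]
vanishes only on a closed affine hyperplane. We assume that $A\ne0$.

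\emph{Step 1: the unstable mode is excited at order $1/\gamma$.} We test the equations for $n_\gamma-n_*$ and $w_\gamma-w_*$ with $\phi$ and $\psi$. We use \eqref{adj} together with
\[
u_\gamma=\chi_1n_\gamma-\chi_2e_\gamma,\qquad v_\gamma=\chi_2(n_\gamma+e_\gamma),\qquad a+\chi_2(1-\delta)=1 .
\]
The coefficient of $e_\gamma$ is $\chi_2[\psi-(1-\delta)\Delta\phi-\nabla w_*\cdot\nabla\phi]=\zeta$, so that
\begin{equation}\label{J}
\frac{\mathrm d}{\mathrm dt}J(E)=\mu J(E)+\int_\Omega e_\gamma\zeta\dd x+\int_\Omega(u_\gamma-u_*)\nabla(w_\gamma-w_*)\cdot\nabla\phi\dd x,
\end{equation}
with $J(E(0))=0$. Fix an integer $m\ge1$. By \eqref{rate1} and \eqref{yL1}, the last term in \eqref{J} is $O(\gamma^{-2})$ in $L_1(0,m)$. For $\varphi\in C_c^\infty(\Omega)$, the identity $\gamma e_\gamma=\delta\Delta v_\gamma-\partial_t(v_\gamma-v_*)$, an integration by parts in time, and Theorem~\ref{thm:sl} yield
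\[
\lim_{\gamma\to\infty}\gamma\int_0^m\ee^{-\mu t}\int_\Omega e_\gamma\varphi\dd x\dd t=\int_\Omega\varphi\Big(z+\delta\,\frac{1-\ee^{-\mu m}}{\mu}\Delta v_*\Big)\dd x .
\]
Since $\gamma\int_0^m\|e_\gamma\|_\infty\dd t$ is bounded by \eqref{yL1}, this extends by density to all $\varphi\in L_1(\Omega)$, and in particular to $\zeta$. Hence
\begin{equation}\label{kick}
\lim_{m\to\infty}\ \lim_{\gamma\to\infty}\gamma\ee^{-\mu m}J(E(m))=A .
\end{equation}

\emph{Step 2: growth.} Let $\epsilon\in(0,1)$ and let $t_\gamma$ be the integer part of $\mu^{-1}\ln(\epsilon\gamma)$. For integers $j\ge1$, put
\[
x_j:=\gamma\ee^{-\mu j}y_\gamma(j),\qquad\mathcal R_j:=E(j+1)-L(1)E(j).
\]
If $y_\gamma(j)\le\eta_0$, then Lemma~\ref{lem:step} with $T=1$ gives
\begin{equation}\label{Rj}
\gamma\ee^{-\mu j}\|\mathcal R_j\|_X\le C\ee^{-\mu j}+C\Big(\gamma^{\beta-1}+\frac{\ee^{\mu j}}{\gamma}x_j\Big)x_j .
\end{equation}
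We have $E(k)=L(k-1)E(1)+\sum_{j=1}^{k-1}L(k-1-j)\mathcal R_j$ and $y_\gamma(1)\le C/\gamma$. Thus, by Lemma~\ref{lem:spec},
\[
x_k\le C_3+C\sum_{j=1}^{k-1}\Big(\gamma^{\beta-1}+\frac{\ee^{\mu j}}{\gamma}x_j\Big)x_j
\]
with constants independent of $k$, $\gamma$, and $\epsilon$. Suppose that $k\le t_\gamma$ and $x_j\le2C_3$ for $j<k$. Then $y_\gamma(j)\le2C_3\epsilon$ for these $j$, and the last sum is at most $C(t_\gamma\gamma^{\beta-1}+\epsilon)$. For small $\epsilon$ and large $\gamma$, induction therefore gives $T_\gamma>t_\gamma$ and $x_k\le2C_3$ for all $k\le t_\gamma$.

As $J(E(j+1))=\ee^\mu J(E(j))+J(\mathcal R_j)$, summing \eqref{Rj} leads to
\[
\big|\gamma\ee^{-\mu t_\gamma}J(E(t_\gamma))-\gamma\ee^{-\mu m}J(E(m))\big|\le C\big(\ee^{-\mu m}+t_\gamma\gamma^{\beta-1}+\epsilon\big),\qquad m\le t_\gamma .
\]
We fix $\epsilon$ so small that also $C\epsilon\le|A|/2$. Letting $\gamma\to\infty$ and then $m\to\infty$, we deduce from \eqref{kick} and $\ee^{\mu t_\gamma}\ge\ee^{-\mu}\epsilon\gamma$ that
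\[
\liminf_{\gamma\to\infty}|J(E(t_\gamma))|\ge\frac{\ee^{-\mu}\epsilon|A|}{2}.
\]
The claim follows because $\phi$ and $\psi$ are bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
At the constant steady state with $n_*=M/|\Omega|$, the eigenvalues of $\mathcal A$ are $-\alpha$ and those of the matrices
\[
\begin{pmatrix}-a\lambda_k&\chi_1n_*\lambda_k\\ \chi_2&-D\lambda_k-\alpha\end{pmatrix},\qquad k\ge1 .
\]
Their traces are negative. Computing their determinants, we see that $\mu$ has the sign of
\[
\frac{4\pi M}{M_c}-\Big(\lambda_1+\frac\alpha D\Big)|\Omega| .
\]

(a) By Proposition~\ref{prop:ks}~(i), (ii), and~(iv), $(n,w)$ is bounded and converges to the constant steady state. In the radial class, $\lambda_1|\Omega|$ is replaced by $\pi j_{1,1}^2>14\pi$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. As $M<2M_c$, we get $\mu<0$, and Theorem~\ref{thm:lt}~(b) applies.

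(b) The Szeg\H o-Weinberger inequality \cite{We} states that $\lambda_1|\Omega|$ is maximal for discs, whence $\lambda_1|\Omega|<3.4\pi$. Thus $(\lambda_1+\alpha/D)|\Omega|<3.9\pi<4\pi M/M_c$ and $\mu>0$. We conclude with Theorem~\ref{thm:lt}~(c), choosing $z$ smooth and small.
\end{proof}

\appendix

\section{The heat semigroup and convolution inequalities}\label{sec:heat}

The following estimates are standard, see \cite[Section~3.1]{Lu} and \cite[Lemma~1.3]{Wi10}. The operators $H(t)$ are contractions on $C(\bar\Omega)$ and $L_p(\Omega)$. For $t>0$, $k\in\{0,1,2\}$, $q\in\{p,\infty\}$, and $1\le r_1\le r_2<\infty$,
\begin{gather}
\|\Delta^kH(t)z\|_\infty\le Ct^{-k}\|z\|_\infty,\qquad\|\Delta^kH(t)\dv F\|_q\le Ct^{-\beta_q-k}\|F\|_p,\label{heat}\\
\|\nabla H(t)z\|_{r_2}\le Ct^{-\frac12-\frac d2(\frac1{r_1}-\frac1{r_2})}\|z\|_{r_1},\label{grad}\\
\|G(t)z\|_{W_p^1}\le C\ee^{-\alpha t/2}\min\big\{\|z\|_{W_p^1},\,t^{-1/2}\|z\|_p\big\}.\label{G}
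\end{gather}

We fix $\sigma\in(d/p,1)$ and set $|z|_s:=\|(1-\Delta)^{s/2}z\|_p$ for $s\in[-1,3]$. The corresponding spaces form a complex interpolation scale \cite{Am,Se}. They are the dual of $W^1_{p/(p-1)}(\Omega)$ for $s=-1$, the Bessel potential space $H_p^s(\Omega)$ for $0\le s<1+1/p$, and its subspace defined by the Neumann condition for $1+1/p<s\le3$. The space $H_p^\sigma(\Omega)$ is an algebra and embeds compactly in $C(\bar\Omega)$. Let $z=H(c\,\cdot)z_0+H(c\,\cdot)*g$ with $c>0$, or $z=Gz_0+G*g$, and assume that $|g(t)|_r\le C_0t^{-\nu}$ on $(0,T]$ with $\nu<1$. By analyticity, for $s_0\le s$ and $r\le s<r+2$,
\begin{equation}\label{duh}
|z(t)|_s\le Ct^{-(s-s_0)/2}|z_0|_{s_0}+CC_0t^{1-\nu-(s-r)/2},\qquad t\in(0,T].
\end{equation}

We next recall the singular Gronwall inequality \cite[Lemma~7.1.1]{He}.

\begin{lemma}\label{lem:gr}
If $y$ and $g$ are non-negative and integrable on $(0,T)$ and $y\le g+C_0k_\beta*y$, then $y\le g+Ck_\beta*g$, where $C$ depends only on $C_0$, $\beta$, and an upper bound for $T$.
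\end{lemma}

Finally, for $t>0$, $b\in[0,1)$, and $q\in\{p,\infty\}$,
\begin{gather}
\int_0^t(t-s)^{-\beta}(1+\gamma s)^{\beta-1}\dd s+\int_0^t\frac{s^{-\beta}}{1+\gamma s}\dd s\le C\gamma^{\beta-1},\label{conv1}\\
\int_0^t(t-s)^{-b}\ee^{-\gamma s}\dd s\le\frac{Ct^{1-b}}{1+\gamma t},\qquad(k_b*\omega_q)(t)\le Ct^{1-b}\omega_q(t).\label{conv2}
\end{gather}
For \eqref{conv1}, use $(1+\gamma s)^{\beta-1}\le(\gamma s)^{\beta-1}$ in the first integral and the variable $\gamma s$ in the second. For \eqref{conv2}, split the first integral at $t/2$, and use $\omega_q(s)\le s^{-\beta_q}t/(1+\gamma t)$ for $s\le t$.

\section{Known results on \eqref{KS} in the plane}\label{sec:ks}

The functions $\tilde n(s):=\chi_1\chi_2n(s/a)/(aD)$ and $\tilde w(s):=\chi_1w(s/a)/a$ solve
\[
\partial_s\tilde n=\dv(\nabla\tilde n-\tilde n\nabla\tilde w),\qquad\frac aD\partial_s\tilde w=\Delta\tilde w-\frac\alpha D\tilde w+\tilde n,
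\]
and $\|\tilde n\|_1=m:=4\pi M/M_c$. Steady states correspond to solutions to the Neumann problem for $-\Delta\tilde w+\alpha\tilde w/D=m\ee^{\tilde w}/\int_\Omega\ee^{\tilde w}\dd x$. After this rescaling, the cited results read as follows.

\begin{proposition}\label{prop:ks}
Let $d=2$ and consider non-negative solutions to \eqref{KS} with mass $M>0$.
\begin{itemize}
\item[(i)] They are global and bounded if $M<M_c$, or if they are radial in a disc and $M<2M_c$ \cite{GZ,NSY}.
\item[(ii)] Each global and bounded solution converges to a steady state as $t\to\infty$ \cite{FLP}.
\item[(iii)] If $M<M_c$, the set of steady states with mass $M$ is bounded in $L_\infty(\Omega)^2$ \cite{SS,WW}.
\item[(iv)] In a disc, the only radial steady state with mass $M<2M_c$ is the constant one \cite{WWY}.
\end{itemize}
\end{proposition}

The convergence in~(ii) holds in $C(\bar\Omega)\times W_p^1(\Omega)$ by Lemma~\ref{lem:reg}~(a). So does the bound in~(iii), by elliptic regularity.

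\section{Regularity of solutions to \eqref{KS}}

\begin{lemma}\label{lem:reg}
Assume \eqref{R} and let $f:=-\chi_1\dv(n\nabla w)$.
\begin{itemize}
\item[(a)] For $t_0\in(0,T]$ and $t\in[t_0,T]$, $\|n(t)\|_{W_p^1}+\|w(t)\|_{W_p^2}\le C(t_0)$.
\item[(b)] If $\|n_0\|_{W_p^1}\le R$, then $\|f\|_{L_2((0,T)\times\Omega)}\le C$ and, for $t\in(0,T]$ and $q\in\{p,\infty\}$,
\[
\|f(t)\|_q\le Ct^{-\beta_q},\qquad\|f(t)\|_{W_p^1}\le Ct^{-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We apply \eqref{duh} repeatedly to $n=H(a\,\cdot)n_0+H(a\,\cdot)*f$ and $w=Gw_0+\chi_2G*n$. Since $|f|_{-1}\le C$, we first get
\begin{equation}\label{c1}
|n(t)|_\sigma\le C\min\{t^{-\sigma/2},\,1+|n_0|_\sigma\}.
\end{equation}
Suppose now that $|n_0|_\sigma\le C$. Then $|n|_\sigma\le C$, and \eqref{duh} with $(r,\nu)=(\sigma,0)$ gives
\begin{equation}\label{c2}
|w(t)|_s\le Ct^{-(s-1)/2}
\end{equation}
for $s\in\{1+\sigma,2\}$. The linear map $z\mapsto\dv(z\nabla w)$ satisfies $|\dv(z\nabla w)|_{s-1}\le C|w|_2|z|_s$ for $s=0$, and also for $s=1$ because $\nabla w\cdot\mathbf n=0$. By interpolation, $|f(t)|_{\sigma-1}\le Ct^{-1/2}$, and \eqref{duh} yields
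\begin{equation}\label{c3}
|n(t)|_1\le Ct^{-(1-\sigma)/2}.
\end{equation}
In view of \eqref{c1}, we may apply \eqref{c2} and \eqref{c3} with initial time $t_0/2$. This proves~(a).

Under the assumption of~(b), \eqref{c2} and \eqref{c3} imply that
\[
\|f(t)\|_p\le C\big(|n|_1|w|_{1+\sigma}+\|n\|_\infty|w|_2\big)\le Ct^{-1/2}.
\]
By \eqref{duh} with $(r,\nu)=(0,1/2)$, we obtain $|n(t)|_s\le Ct^{-(s-1)/2}$ for $s\in\{1,1+\sigma\}$. Using \eqref{duh} for $w$ with $(r,\nu)=(1+\sigma,\sigma/2)$ then extends \eqref{c2} to $s\in\{2+\sigma,3\}$. As $H_p^\sigma(\Omega)$ is an algebra,
\[
|f(t)|_\sigma\le C\big(|n|_{1+\sigma}|w|_{1+\sigma}+|n|_\sigma|w|_{2+\sigma}\big)\le Ct^{-(1+\sigma)/2},
\]
and one more application of \eqref{duh} gives $|n(t)|_2\le Ct^{-1/2}$. As $W_p^1(\Omega)$ is an algebra too,
\[
|f(t)|_1\le C\big(|n|_2|w|_2+|n|_1|w|_3\big)\le Ct^{-1}.
\]
The Gagliardo-Nirenberg inequality now yields $\|f(t)\|_\infty\le C\|f(t)\|_p^{1-d/p}|f(t)|_1^{d/p}\le Ct^{-\beta}$. Finally,
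\[
\|f(t)\|_2\le C|n|_1|w|_{1+\sigma}+C\|\Delta w\|_2\le Ct^{-\sigma/2}+C\|\Delta w\|_2,
\]
and testing the equation for $w$ with $-\Delta w$ bounds $\Delta w$ in $L_2((0,T)\times\Omega)$.
\end{proof}

\end{document}
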